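\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lc}{\mathcal{L}}
\allowdisplaybreaks

\title[Rate functions for level-dependent L\'evy processes]{The exact class of rate functions in the fluctuation theory of level-dependent L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $dU(t)=dX(t)-\phi(U(t))\,dt$ for a spectrally negative L\'evy process $X$ and a Borel rate function $\phi$. Czarna, P\'erez, Rolski and Yamazaki proved well-posedness and fluctuation identities when $\phi$ is non-decreasing and either locally Lipschitz or a step function. We show that these conclusions hold if and only if a certain Volterra equation has exactly one non-negative solution on every bounded interval. When $X$ has unbounded variation and $\phi\ge0$, the criterion reduces to one explicit series. Solutions that can pass every level exist if and only if the series converges almost everywhere, and they are then unique if and only if it converges everywhere. For stable noise, uniqueness can fail for arbitrarily small rates in the critical Lebesgue space.
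\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a spectrally negative L\'evy process. The subject of this paper is the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dU(t)=dX(t)-\phi(U(t))\,dt,
\end{equation}
whose solutions are called \emph{level-dependent L\'evy processes}. If $X$ has bounded variation and drift $c$, then $U$ is a risk process with premium rate $c-\phi$, and $-U$ evolves as a storage process.

Kyprianou and Loeffen \cite{KL} treated the refracted case $\phi=\delta\ind_{(b,\infty)}$, $\delta>0$. Czarna, P\'erez, Rolski and Yamazaki \cite{CPRY} allowed any non-decreasing $\phi$ that vanishes on a left half-line and is either locally Lipschitz or a step function. They proved that \eqref{sde} has a unique strong solution, and they expressed its exit laws and resolvents through scale functions $w^{(q)}$ and $z^{(q)}$. Palmowski, \c{S}im\c{s}ek and Papaioannou \cite{PSP} later added killing and reflection, under the same hypothesis on $\phi$.

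Our purpose is to find all the rate functions for which these conclusions hold. An exit probability of the form $w(x;d)/w(a;d)$, with $w$ finite and positive, forces $U$ to reach every higher level with positive probability. So we ask when \eqref{sde} has solutions with this property, and when they are unique. Theorems \ref{th:exist} and \ref{th:unique} answer both questions by necessary and sufficient conditions on a Volterra equation. Theorem \ref{th:fluct} shows that the fluctuation identities then need no further hypothesis. We assume no monotonicity, continuity, sign, growth or local integrability of $\phi$. As in \cite{CPRY}, the premium rate is positive in the bounded variation case.

We then make the conditions explicit. For example, let $X$ have unbounded variation and scale function $W$, let $\phi\ge0$, and put
\[
G_d(x)=1+\sum_{n\ge1}\ \int_{d<y_1<\dots<y_n<x}\phi(y_1)W'(y_2-y_1)\cdots\phi(y_n)W'(x-y_n)\,dy .
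\]
By Theorem \ref{th:series}, existence in the above sense is equivalent to finiteness of each $G_d$ \emph{almost everywhere}. Existence together with uniqueness is equivalent to finiteness \emph{everywhere}. For rates of both signs, a locally integrable negative part causes no difficulty, whatever its size (Theorem \ref{th:signed}). There the series test is only claimed to be sufficient, and the exact criterion remains the Volterra one.

Iterated positive kernels are classical in storage theory. Harrison and Resnick \cite{HR} used them for compound Poisson input and general release rates. Brockwell, Resnick and Tweedie \cite{BRT} treated subordinator input and positive, left-continuous release rates with positive finite right limits. The study of L\'evy-driven equations with irregular drift goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}. For symmetric stable noise, Mytnik and Weinberger \cite{MW} treat drifts of Kato class, and Kinzebulatov and Yue \cite{KY} treat critical drifts under smallness conditions. Butkovsky and Gallay \cite{BG} prove existence beyond the subcritical range. These works on irregular drift give sufficient conditions, some of them sharp within a scale of spaces, whereas our criteria decide each individual $\phi$. The non-uniqueness in Example \ref{ex:hardy} is related to that of the Bessel equation \cite{CE} and of the self-similar equations in \cite{BDMZ}.

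Several tools are borrowed. Smoothing the density and the flux, instead of the drift, comes from proofs of the superposition principle \cite{Fig,RXZ}. The use of the minimum and maximum of two solutions is standard; see \cite{TTW,Pil}. Lemma \ref{lem:kato}(ii) is a form of Kato's inequality, $G_d$ is a gauge in the sense of \cite{CZ}, and Lemma \ref{lem:chain} uses a Doob transform.

Section \ref{sec:general} contains the general theory, and Section \ref{sec:explicit} the explicit criteria and examples. The longer proofs are in Appendices \ref{appA} and \ref{appB}.

\subsection{Basic concepts and notation}

We take $X(0)=0$ and exclude monotone paths. The Laplace exponent is
\[
\psi(s)=\log\e[e^{sX(1)}]=\gamma s+\tfrac12\sigma^2s^2+\int_0^\infty\big(e^{-sz}-1+sz\ind_{\{z<1\}}\big)\,\Pi(dz),
\]
with right inverse $\Phi$. We write $\overline\Pi(z)=\Pi((z,\infty))$ and, in the bounded variation case, $c=\gamma+\int_{(0,1)}z\,\Pi(dz)$.

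For $q\ge0$, the scale function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi(s)-q)$ for $s>\Phi(q)$. We use the following standard facts; see \cite[Chapter 8]{Kyp} and \cite{KKR}.
\begin{itemize}
\item[(W1)] $W(0)=1/c$ in the bounded variation case, and $W(0)=0$ otherwise. If $\sigma>0$, then $W'(0+)=2/\sigma^2$.
\item[(W2)] $\log W$ is concave on $(0,\infty)$. Indeed, $W(x)/W(x+h)$ is the discounted probability of reaching $h$ before passing below $-x$, which increases with $x$. Hence $W(dx)=W(0)\delta_0(dx)+W'(x)\,dx$, where the right derivative $W'$ is bounded above and away from zero on compact subsets of $(0,\infty)$.
\item[(W3)] $e^{-\Phi(q)x}W(x)$ is the renewal function of a possibly killed subordinator, and so is subadditive.
\end{itemize}

\section{Level-dependent processes with a Borel rate function}\label{sec:general}

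Our only standing assumption is the following.
\begin{itemize}
\item[\textbf{[H]}] $\phi:\R\to\R$ is Borel. If $X$ has bounded variation, then $\phi(x)<c$ for all $x$.
\end{itemize}
Thus $\Xi_\phi:=1-W(0)\phi$ is positive. Since there is no growth condition, we allow explosion.

\begin{defi}
Consider any filtered probability space on which $X$ is a L\'evy process with respect to the filtration. A \emph{local solution} from $x$ is a pair $(U,\tau)$, with $U$ adapted and c\`adl\`ag and $\tau\le\infty$ a stopping time, such that for all finite $t\le\tau$
\[
\int_0^t|\phi(U(s))|\,ds<\infty,\qquad U(t)=x+X(t)-\int_0^t\phi(U(s))\,ds .
\]
A \emph{solution} from $x$ is a process $U$ on $[0,\zeta)$ such that $(U(\cdot\wedge\zeta_m),\zeta_m)$ is a local solution from $x$ for each $m$. Here $\zeta_m=\inf\{t:|U(t)|>m\}$ and $\zeta=\lim_m\zeta_m$.
\end{defi}

With $\inf\emptyset=\infty$, we set $\kappa^{a,+}=\inf\{t<\zeta:U(t)\ge a\}$ and $\kappa^{d,-}=\inf\{t<\zeta:U(t)<d\}$.

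\subsection{Existence and uniqueness}

Fix $q\ge0$ and $d<a$. Functions on $(d,a)$ are identified when they agree a.e., and are extended by zero to $[a,\infty)$. We write $\|\cdot\|$ for the norm of $L^1(d,a)$. The operator
\[
Vg(y)=\int_{[0,\infty)}g(y+z)\,W(dz)
\]
is positive on $L^1(d,a)$, with norm at most $W(a-d)$, and $V1=W(a-\cdot)$. Let $\Lc(d,a)$ be the set of $r\ge0$ with $\int_d^a(1+|\phi|)r\,dy<\infty$. The Volterra equation is
\begin{equation}\tag{$\mathrm V_{d,a}$}
r=W(a-\cdot)+V(\phi r)\quad\text{a.e. on }(d,a),\qquad r\in\Lc(d,a).
\end{equation}
A solution of $(\mathrm V_{d,a})$ restricts to a solution of $(\mathrm V_{d',a})$ for $d<d'<a$.

\begin{theorem}[Existence]\label{th:exist}
For any $q\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] For all $x<a$, there is a solution of \eqref{sde} from $x$ with $\p(\kappa^{a,+}<\infty)>0$.
\item[(ii)] For all $d<a$, equation $(\mathrm V_{d,a})$ has a solution.
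\end{itemize}
\end{theorem}

We call $\phi$ \emph{passable} if these conditions hold.

\begin{theorem}[Uniqueness]\label{th:unique}
Let $\phi$ be passable. For any $q\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] Uniqueness in law holds for \eqref{sde} from every starting point.
\item[(ii)] Pathwise uniqueness holds for \eqref{sde} from every starting point.
\item[(iii)] For all $d<a$, equation $(\mathrm V_{d,a})$ has only one solution.
\end{itemize}
In this case \eqref{sde} has a strong solution from every starting point.
\end{theorem}

We call $\phi$ \emph{admissible} if it is passable and these conditions hold. Neither notion depends on $q$. We then write $\p_x$ for the law of the solution from $x$.

\subsection{Exit problems and resolvents}

Let $\phi$ be admissible. As $d$ varies, the solutions of $(\mathrm V_{d,a})$ define one function $r(a;\cdot)$ on $\R$, equal to zero on $[a,\infty)$. The scale functions of $U$ are
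\[
w^{(q)}(a;y)=\Xi_\phi(y)\,r(a;y),\qquad z^{(q)}(a;d)=1+q\int_d^a r(a;y)\,dy .
\]
In this notation the Volterra equation reads
\begin{equation}\label{backward}
w^{(q)}(a;y)=W^{(q)}(a-y)+\int_y^a w^{(q)}(a;z)\frac{\phi(z)}{\Xi_\phi(z)}W^{(q)\prime}(z-y)\,dz .
\end{equation}

\begin{theorem}[Two-sided exit problem and resolvent]\label{th:fluct}
Let $\phi$ be admissible, $q\ge0$ and $d\le x<a$. Then $w^{(q)}(a;y)>0$ for a.e.\ $y<a$, and $y\mapsto w^{(q)}(x;y)/w^{(q)}(a;y)$ has a non-increasing, left-continuous version on $(-\infty,x]$. With this version of the quotient,
\begin{align}
\e_x\big[e^{-q\kappa^{a,+}}\ind_{\{\kappa^{a,+}<\kappa^{d,-}\}}\big]&=\frac{w^{(q)}(x;d)}{w^{(q)}(a;d)},\label{up}\\
\e_x\big[e^{-q\kappa^{d,-}}\ind_{\{\kappa^{d,-}<\kappa^{a,+}\}}\big]&=z^{(q)}(x;d)-\frac{w^{(q)}(x;d)}{w^{(q)}(a;d)}\,z^{(q)}(a;d),\label{down}
\end{align}
and, for every Borel set $B$,
\begin{multline}\label{res}
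\e_x\int_0^{\kappa^{a,+}\wedge\kappa^{d,-}}e^{-qt}\ind_{\{U(t)\in B\}}\,dt\\
=\int_{B\cap(d,a)}\Xi_\phi(y)^{-1}\Big(\frac{w^{(q)}(x;d)}{w^{(q)}(a;d)}\,w^{(q)}(a;y)-w^{(q)}(x;y)\Big)dy .
\end{multline}
\end{theorem}

The left-hand sides increase with $a$ in \eqref{down} and \eqref{res}, and with $-d$ in \eqref{up} and \eqref{res}. Monotone convergence therefore gives the one-sided identities and resolvents, for the process killed at $\zeta$, as the limits $a\to\infty$ or $d\to-\infty$. In particular, the ruin probability is
\[
\p_x(\kappa^{0,-}<\infty)=1-\lim_{a\to\infty}\frac{w^{(0)}(x;0)}{w^{(0)}(a;0)},\qquad x\ge0 .
\]

\begin{remark}
Under the hypothesis of \cite{CPRY}, $\phi/\Xi_\phi$ is non-negative and locally bounded. Then \eqref{backward} is solved uniquely by iteration, as in Lemma \ref{lem:lip} below, so $\phi$ is admissible. The resulting series is also the one obtained by iterating the equation of \cite{CPRY}, which acts on the first variable. Its sum is positive and continuous in $y<a$, so the quotient in Theorem \ref{th:fluct} is the ordinary one.
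\end{remark}

\subsection{Analytical properties of the Volterra equation}

For a local solution $(U,\tau)$ define the occupation and terminal measures
\[
\mu(dy)=\e\int_0^\tau e^{-qt}\ind_{\{U(t)\in dy\}}\,dt,\qquad \nu(db)=\e\big[e^{-q\tau};\ \tau<\infty,\ U(\tau)\in db\big].
\]
We call $(U,\tau)$ \emph{integrable} if $\int(1+|\phi|)\,d\mu<\infty$ and $U\le a$ on $[0,\tau]$ for some constant $a$. For any measure $\nu$ we write $W\nu(y)=\int W(b-y)\,\nu(db)$.

\begin{lemma}[Occupation densities]\label{lem:occ}
For an integrable local solution from $x$, the measure $\mu$ has a density $\rho$, and
\[
\rho=V(\phi\rho)+W\nu-W(x-\cdot)\quad\text{a.e. on }\R .
\]
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(\R)$ and $f(z)=\int W(z-y)g(y)\,dy$. Then $f$ is smooth, vanishes near $-\infty$, and $f'(z)=\int g(z-u)\,W(du)$. Laplace transforms show that $(L-q)f=g$, where $L$ is the generator of $X$. On $(-\infty,a]$ the functions $f,f',f''$ are bounded. It\^o's formula at $\tau\wedge t$, followed by $t\to\infty$, gives
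\[
\int f\,d\nu-f(x)=\int(g-\phi f')\,d\mu .
\]
(For $q=0$, integrability implies $\tau<\infty$ a.s.) By Fubini's theorem,
\[
\int g\,\Xi_\phi\,d\mu=\int g(y)\Big(\int_{(y,\infty)}W'(z-y)\phi(z)\,\mu(dz)+W\nu(y)-W(x-y)\Big)dy .
\]
Since $g$ is arbitrary and $\Xi_\phi>0$ everywhere, both claims follow.
\end{proof}

A rate function is called \emph{regular} if it is bounded and Lipschitz, with $\inf\Xi_\phi>0$. For such rates \eqref{sde} has a unique strong solution, which is a Markov process.

\begin{lemma}[Regular rates]\label{lem:lip}
Let $\phi$ be regular. Then $I-V\phi$ has a bounded inverse on $L^1(d,a)$. For $b\le a$, the function $r_b=(I-V\phi)^{-1}W(b-\cdot)$ is non-negative and vanishes to the right of $b$. If $U$ starts from $x\in(d,a)$ and $\tau$ is its exit time from $(d,a)$, then
\[
\rho=p\,r_a-r_x\quad\text{on }(d,a),\qquad\text{where }p=\nu(\{a\}).
\]
In particular, $r_x\le p\,r_a$ and $\rho\le r_a$.
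\end{lemma}

\begin{proof}
We have $(I-V\phi)g(y)=\Xi_\phi(y)g(y)-\int_y^aW'(z-y)\phi(z)g(z)\,dz$. In $L^1((d,a),e^{sy}dy)$ the integral operator has norm at most $\sup|\phi|\int_0^{a-d}e^{-su}W'(u)\,du$. This tends to zero as $s\to\infty$, which gives the inverse. Uniqueness on $(b\vee d,a)$ shows that $r_b=0$ there.

Next, $U(t)\ge x+X(t)-t\sup\phi$, and the right-hand side is a spectrally negative L\'evy process whose paths are not monotone. Hence $\e\tau<\infty$ and $p>0$. Lemma \ref{lem:occ} gives $\rho=p\,r_a-r_x$. Thus $r_a=\rho/p\ge0$ on $(x,a)$. As $x$ is arbitrary, $r_a\ge0$ on $(d,a)$. The same argument on $(d,b)$ gives $r_b\ge0$.
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
Let $\nu$ be a finite measure on $(-\infty,a]$, and let $r\in\Lc(d,a)$ satisfy $r=V(\phi r)+W(a-\cdot)+W\nu$.
\begin{itemize}
\item[(i)] There are regular rates $\phi_n$, positive functions $r^n$, and measures $\nu_n$ on $(-\infty,a]$ with the same mass as $\nu$, such that
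\[
r^n=V(\phi_nr^n)+W(a-\cdot)+W\nu_n,\qquad \|r^n-r\|+\|\phi_nr^n-\phi r\|\to0 .
\]
\item[(ii)] For each $b\in(d,a]$, equation $(\mathrm V_{d,b})$ has a solution bounded above by $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For large $n$, let $\eta_n$ be a smooth probability density supported in $[1/n,2/n]$, and let $S_ng(y)=\int g(y+s)\eta_n(s)\,ds$. On $[d,a)$ put
\[
D_n=W(a-\cdot)-S_nW(a-\cdot),\qquad r^n=S_nr+D_n,\qquad F_n=S_n(\phi r).
\]
Since $S_n$ commutes with $V$, we have $r^n=VF_n+W(a-\cdot)+W\nu_n$, where $\nu_n$ is an average of left translates of $\nu$. Also $r^n\to r$ and $F_n\to\phi r$ in $L^1(d,a)$.

As $W$ is strictly increasing, $D_n>0$. Hence $r^n$ and $r^n-W(0)F_n=S_n(\Xi_\phi r)+D_n$ are positive. Both are Lipschitz on $[d,a-1/n]$, while $F_n$ is smooth and vanishes on $[a-1/n,\infty)$. So $\phi_n=F_n/r^n$, extended by constants outside $[d,a)$, is regular.

(ii) Let $r^n_b$ be the functions of Lemma \ref{lem:lip} for $\phi_n$. By linearity, $r^n=r^n_a+\int r^n_u\,\nu_n(du)$. Therefore $0\le r^n_b\le r^n_a\le r^n$, and we may write $r^n_b=\theta_nr^n$ with $0\le\theta_n\le1$. Along a subsequence, $\theta_n\to\theta$ weakly$^*$ in $L^\infty$. Then $r^n_b\to\theta r$ and $\phi_nr^n_b\to\phi\theta r$ weakly in $L^1$. So $\theta r$ vanishes on $(b,a)$ and solves $(\mathrm V_{d,b})$.
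\end{proof}

For $\lambda\ge0$, let $W_\lambda$ and $V_\lambda$ be the $q$-scale function and the operator associated with $X(t)+\lambda t$. The measure $W_\lambda(dz)$ has Laplace transform $s/(\psi(s)+\lambda s-q)$. Consequently
\begin{equation}\label{resid}
V=V_\lambda+\lambda VV_\lambda,\qquad \lambda W_\lambda(dz)\to\delta_0\ \text{ vaguely as }\lambda\to\infty .
\end{equation}
These operators commute, and $\lambda V_\lambda g\to g$ for every $g\in L^1(d,a)$.

\begin{lemma}[Positivity]\label{lem:kato}
\begin{itemize}
\item[(i)] Every solution of $(\mathrm V_{d,a})$ is positive a.e.
\item[(ii)] If $h,\phi h\in L^1(d,a)$ and $h=V(\phi h)$, then $|h|\le V(\phi|h|)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) From $r=V(\phi r+1)$ and \eqref{resid} we get $r=V_\lambda(\phi r+1)+\lambda V_\lambda r$. Hence $\lambda r\ge\lambda V_\lambda(\phi r+1)$. Letting $\lambda\to\infty$ gives $0\ge1$ a.e.\ on $\{r=0\}$, so this set is null.

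(ii) In the same way $h=V_\lambda((\phi+\lambda)h)$, so $|h|\le V_\lambda(|\phi+\lambda|\,|h|)$. Applying the positive operator $I+\lambda V$ gives $|h|\le V\big((|\phi+\lambda|-\lambda)|h|\big)$. Now let $\lambda\to\infty$ and use dominated convergence.
\end{proof}

\section{Explicit criteria for the rate function}\label{sec:explicit}

\subsection{The series test}

We treat two cases together, by defining a kernel $k$ and a weight $v$ as follows.
\begin{itemize}
\item[(U)] $X$ has unbounded variation and $\phi\ge0$. Put $k=W^{(0)\prime}$ and $v=\phi$.
\item[(B)] $X$ has bounded variation. Put $k=1+\overline\Pi$ and $v=1/(c-\phi)$.
\end{itemize}
In the unbounded variation case, a rate with $\phi\ge-\lambda$ is reduced to (U) by passing to $X(t)+\lambda t$ and $\phi+\lambda$. For $x\ge d$ define
\[
G_d(x)=1+\sum_{n\ge1}\ \int_{d<y_1<\dots<y_n<x}v(y_1)k(y_2-y_1)\cdots v(y_n)k(x-y_n)\,dy\ \in[1,\infty].
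\]
It satisfies
\begin{equation}\label{gauge}
G_d(x)=1+\int_d^xk(x-y)v(y)G_d(y)\,dy
\end{equation}
and lies below every non-negative supersolution of this equation.

\begin{theorem}[Series test]\label{th:series}
\begin{itemize}
\item[(i)] In both cases, $\phi$ is passable if and only if $G_d<\infty$ a.e.\ on $(d,\infty)$ for every $d$.
\item[(ii)] In case {\rm(U)}, $\phi$ is admissible if and only if
\begin{equation}\label{everywhere}
G_d(x)<\infty\quad\text{for all }d<x .
\end{equation}
\item[(iii)] In case {\rm(B)}, condition \eqref{everywhere} is necessary for admissibility. It is sufficient if there are $C,t_0>0$ such that
\begin{equation}\label{reg}
s\overline\Pi(s)\le C\,t\overline\Pi(t)\quad\text{for }0<s\le t\le t_0 .
\end{equation}
\end{itemize}
\end{theorem}

Part (ii) assumes nothing about $\Pi$. Condition \eqref{reg} holds when $\overline\Pi$ is regularly varying at zero with index in $(-1,0]$. This includes compound Poisson, gamma, stable and tempered stable claims. Example \ref{ex:lac} shows that \eqref{reg} cannot simply be omitted.

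The theorem gives a parametrization. By \eqref{gauge} and minimality, $G_d$ is finite everywhere exactly when
\[
v(x)=\frac{f(x)}{1+\int_d^xk(x-y)f(y)\,dy},\qquad x>d,
\]
for some $f\ge0$ for which the denominator is finite at every point.

\begin{theorem}[Rates of both signs]\label{th:signed}
Let $X$ have unbounded variation. If $\phi^+$ satisfies \eqref{everywhere} and $\phi^-$ is locally integrable, then $\phi$ is admissible.
\end{theorem}

\begin{corol}
\begin{itemize}
\item[(i)] If $X$ has unbounded variation, every locally integrable $\phi$ that is locally bounded above is admissible.
\item[(ii)] If $\sigma>0$, every locally integrable $\phi$ is admissible. For $\phi\ge0$, local integrability is also necessary.
\item[(iii)] If $X$ has bounded variation and $\Pi$ is finite, then $\phi$ is admissible if and only if $1/(c-\phi)$ is locally integrable, which is the condition of \cite{HR}.
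\end{itemize}
\end{corol}

\begin{proof}
If $v\le M$ on $(d,x)$, then $G_d(x)\le e^{s(x-d)}\sum_{n\ge0}\big(M\int_0^{x-d}e^{-su}k(u)\,du\big)^n$, which is finite for large $s$. If instead $k\le M$ on $(0,x-d)$, then $G_d(x)\le\exp(M\int_d^xv)$. Conversely, $G_d(x+1)<\infty$ implies $\int_d^xv<\infty$. Now apply Theorems \ref{th:series} and \ref{th:signed}.
\end{proof}

\subsection{Examples}

In the first two examples $\psi(s)=s^\alpha$ with $1<\alpha<2$. We put $\beta=\alpha-1$, so that $k(x)=x^{\beta-1}/\Gamma(\beta)$.

\begin{example}[Critical singularities]\label{ex:hardy}
For real $c_\pm$, let $\phi(x)=c_+x^{-\beta}\ind_{\{x>0\}}+c_-|x|^{-\beta}\ind_{\{x<0\}}$. Then
\[
\phi\text{ is admissible}\iff c_-\le0\ \text{ and }\ c_+<1/\Gamma(1-\beta).
\]
Indeed, $\int_0^xk(x-y)y^{-\beta}\,dy=\Gamma(1-\beta)$, so Theorem \ref{th:signed} gives sufficiency. If $c_+\ge1/\Gamma(1-\beta)$ then $G_0(1)=\infty$, and if $c_->0$ then $G_{-1}(0)=\infty$. Necessity follows from Lemma \ref{lem:nec} below.

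Now let $c_+=0$ and $0<c_-<1/\Gamma(1-\beta)$. Choose $s\in(0,1-\beta)$ with $\theta:=c_-\Gamma(s)/\Gamma(s+\beta)<1$. For $x<0$,
\[
\int_{-\infty}^xk(x-y)\phi(y)|y|^{-s}\,dy=\theta|x|^{-s}.
\]
Hence $G_d(x)\le(1-\theta)^{-1}|d/x|^s$ on $(d,0)$, and $\phi G_d$ is integrable. So $G_d$ is infinite only at $0$. Thus $\phi$ is passable but uniqueness in law fails, however small $c_-$ is.

The same argument applies to the smaller rate $c_-|x|^{-\beta}(\log(1/|x|))^{-1}\ind_{(-1/e,0)}(x)$, which lies in $L^{1/\beta}$. By contrast, H\"older's inequality and Theorem \ref{th:signed} show that every $\phi\in L^p_{\rm loc}$ with $p>1/\beta$ is admissible.
\end{example}

\begin{example}[Beyond the Kato class]
Conditions of Kato or Khasminskii type require $\int_d^xk(x-y)\phi(y)\,dy$ to be locally bounded in $x$. Admissibility does not.

For $j\ge1$ take $I_j=(2^{-j},2^{-j}+\varepsilon_j)$ with $\varepsilon_j\le2^{-j-2}$. Let $\phi_j=j\varepsilon_j^{-\beta}\ind_{I_j}$ and $\phi=\sum_j\phi_j$. At the right end of $I_j$ the above integral, with $d=0$, is at least $j/\Gamma(\alpha)$.

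Let $g_j$ be the function $G_0$ for the rate $\phi_j$. By scaling, $\sup_{I_j}g_j$ does not depend on $\varepsilon_j$, whereas $\int\phi_j=j\varepsilon_j^{1-\beta}$. So we can choose $\varepsilon_j$ such that $g_j-1\le2^{-j-1}$ at distance at least $2^{-j-3}$ from $I_j$. Then $g=1+2\sum_j(g_j-1)$ is finite everywhere, and $g\le2g_j$ on $I_j$. The last bound makes $g$ a supersolution of \eqref{gauge}. Hence $\phi$ is admissible.
\end{example}

\begin{example}[A lacunary L\'evy measure]\label{ex:lac}
In case (B), let $\ell_j=8^{-j^2}$ and $M_j=4^{j^2}$ for $j\ge0$. Define $\Pi$ by $k=M_j$ on $[\ell_{j+1},\ell_j)$ and $k=1$ on $[1,\infty)$. On $(-1,0)$ put $Kg(y)=\int_y^0k(z-y)g(z)\,dz$ and
\[
I_j=(-\ell_j-\ell_{j+1},-\ell_j),\qquad f_0=\sum_{j\ge1}2^{-j}\ell_{j+1}^{-1}\ind_{I_j}.
\]
Let $\overline G$ be the function $G_{-1}$ for the weight $(f_0+1)/Kf_0$. Both are bounded on $(-1,t)$ for each $t<0$. Set $f=f_0+\min(1,Kf_0/\overline G)$. Define $v=f/Kf$ on $(-1,0)$, $v=1$ elsewhere, and $\phi=c-1/v$.

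The function $h=Kf$ solves $h=K(vh)$, and $vh$ is integrable. It can be added to any solution of \eqref{positive} below on $(-1,0)$, so $\phi$ is not admissible.

Nevertheless \eqref{everywhere} holds. The function $G=G_{-1}$ satisfies $G\le\overline G$, so $vG\le1$ on $(-1,0)\setminus\bigcup_jI_j$. For $t<0$, applying Fubini's theorem to $\int_{-1}^tGf=\int_{-1}^tvG\,Kf$ gives
\[
\int_t^0f(z)\int_{-1}^tk(z-y)v(y)G(y)\,dy\,dz=\int_{-1}^tf\le2 .
\]
Take $t=-\ell_j$. Since $k(z-y)\ge M_j$ for $y\in I_j$ and $z\in I_{j+1}$, we get $\int_{I_j}vG\le2^{j+2}/M_j$. Since $k(-y)\le M_{j-1}$ on $I_j$,
\[
G(0)\le1+\int_0^1k+\sum_{j\ge1}2^{j+2}M_{j-1}/M_j<\infty .
\]
Finally, $G_d(x)\le G_d(t)G_t(x)$ for $d<t<x$, because $k$ is non-increasing. This gives \eqref{everywhere}.
\end{example}

\appendix

\section{Proofs for Section \ref{sec:general}}\label{appA}

\subsection{Construction of solutions}

\begin{prop}\label{prop:constr}
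Let $r$ solve $(\mathrm V_{d,a})$ and let $d<x<a$. There are a local solution $(U,\tau)$ from $x$ and a constant $p>0$ such that:
\begin{itemize}
\item[(a)] $d\le U\le a$ on $[0,\tau)$, and on $\{\tau<\infty\}$ at least one of $U(\tau-)$, $U(\tau)$ lies outside $(d,a)$;
\item[(b)] $\mu(dy)=p\,r(y)\,dy$ on $(x,a)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\phi_n$ and $r^n$ from Lemma \ref{lem:approx} with $\nu=0$. Solve the SDE with rate $\phi_n$ from $x$ until the exit time $\tau_n$ from $(d,a)$, and then switch off the drift. Thus
\[
U_n=x+X-A_n,\qquad A_n(t)=\int_0^{t\wedge\tau_n}\phi_n(U_n(s))\,ds .
\]
By Lemma \ref{lem:lip}, the occupation density satisfies $\rho_n\le r^n$ on $(d,a)$ and $\rho_n=p_nr^n$ on $(x,a)$, where $p_n\le1$. Also $0\le r^n_x\le p_nr^n$ and $W(x-\cdot)=r^n_x-V(\phi_nr^n_x)$. Hence
\[
0<\|W(x-\cdot)\|\le p_n\big(\|r^n\|+W(a-d)\|\phi_nr^n\|\big).
\]
Along a subsequence, therefore, $p_n\to p>0$.

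For bounded continuous $g$ and $T>0$,
\begin{equation}\label{tight}
\limsup_n\ \e\sup_{t\le T}\Big|A_n(t)-\int_0^{t\wedge\tau_n}g(U_n(s))\,ds\Big|\le e^{qT}\lim_n\|(\phi_n-g)r^n\|=e^{qT}\|(\phi-g)r\| .
\end{equation}
The right-hand side can be made arbitrarily small, and the integral on the left has Lipschitz constant at most $\sup|g|$. So $(A_n)$ is tight in $C[0,\infty)$. Passing to a subsequence and using Skorokhod's representation, we may assume that copies of $(X,A_n,\tau_n)$ converge a.s.\ to $(X,A,\tau)$ in $D[0,\infty)\times C[0,\infty)\times[0,\infty]$. Put $U=x+X-A$.

For each $t$, the increments of $X$ after $t$ are independent of $(X(s),A(s),\tau\wedge s)_{s\le t}$, since this property passes to the limit. So $X$ is a L\'evy process, and $\tau$ is a stopping time, for the usual augmentation of the filtration generated by these processes. We have $U_n\to U$ in the Skorokhod topology. Thus $d\le U\le a$ on $[0,\tau)$. If $\tau<\infty$, every limit point of $U_n(\tau_n)$ is $U(\tau-)$ or $U(\tau)$. This proves (a).

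The bound $\rho_n\le r^n$ holds for every starting point in $(d,a)$. The Markov property therefore gives
\[
\e\int_T^{\tau_n\vee T}e^{-qt}\,dt\le e^{-qT}\,\p(\tau_n>T)\,\|r^n\|\le\|r^n\|^2/T .
\]
So the occupation measures of $(U_n,\tau_n)$ converge weakly to the measure $\mu$ of $(U,\tau)$. This proves (b), and shows that $\mu(dy)\le r(y)\ind_{(d,a)}(y)\,dy$. By the latter bound, \eqref{tight} and Fatou's lemma,
\[
\e\sup_{t\le T}\Big|A(t)-\int_0^{t\wedge\tau}\phi(U(s))\,ds\Big|\le2e^{qT}\|(\phi-g)r\| ,
\]
where the integral converges absolutely. As $g$ is arbitrary, $(U,\tau)$ is a local solution.
\end{proof}

By (b) and Lemma \ref{lem:kato}(i), this local solution reaches each level in $(x,a)$ before $\tau$ with positive probability.

\begin{lemma}[Continuation]\label{lem:cont}
Suppose that $(\mathrm V_{d,a})$ has a solution for all $d<a$. Then every local solution can be continued to a solution on an enlarged probability space.
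\end{lemma}

\begin{proof}
For $m\ge1$ apply Proposition \ref{prop:constr} with $(d,x,a)=(-m-1,-m,m+1)$. For $|z|<m$, condition on $\{\kappa^{z,+}<\tau\}$ and shift time by $\kappa^{z,+}$. As there are no positive jumps, the strong Markov property of $X$ shows that this is a local solution from $z$. By (a), it runs at least until it leaves $[-m,m]$, and we stop it then. Its joint law with the driving process is measurable in $z$, by Fubini's theorem.

Whenever a local solution ends at a finite time at a point $z$, attach a conditionally independent piece with this law, taking $m=\lfloor|z|\rfloor+1$. Each new piece increases $m$, so iteration defines a solution up to $\zeta$. After $\zeta$ the driving process is continued independently.
\end{proof}

\subsection{Proof of Theorem \ref{th:exist}}

If (ii) holds, apply Proposition \ref{prop:constr} on $(x-1,a+1)$ and then Lemma \ref{lem:cont}. This gives (i).

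Conversely, take a solution from $d$ that reaches $a$ with positive probability. Stop it at
\[
\tau=\kappa^{a,+}\wedge T_m,\qquad T_m:=m\wedge\zeta_m\wedge\inf\Big\{t:\int_0^t|\phi(U(s))|\,ds\ge m\Big\}.
\]
This local solution is integrable. Since $T_m\uparrow\zeta$, we have $p=\nu(\{a\})>0$ for large $m$. By Lemma \ref{lem:occ}, $\rho/p$ satisfies the hypothesis of Lemma \ref{lem:approx} on $(d,a)$, with the measure $\nu/p-\delta_a$. Part (ii) of that lemma gives a solution of $(\mathrm V_{d,a})$. \qed

\subsection{Proof of Theorem \ref{th:unique}}

\emph{(iii) implies (ii).} By Lemma \ref{lem:approx}(ii) and uniqueness, $r(b;\cdot)\le r(a;\cdot)$ a.e.\ for $b\le a$. The supremum of $r(b';\cdot)$ over rational $b'<b$ solves $(\mathrm V_{d,b})$, by dominated convergence. We use it as our version of $r(b;\cdot)$. It is jointly measurable and non-decreasing in $b$.

We claim that every integrable local solution from $x$ satisfies
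\begin{equation}\label{key}
\rho=\int r(b;\cdot)\,\nu(db)-r(x;\cdot)\quad\text{a.e. on }\R .
\end{equation}
Let $a$ be an upper bound for $U$, and write $r_\nu$ for the integral in \eqref{key}. Since $\nu$ has mass at most one, $r_\nu\le r(a;\cdot)$. By Fubini's theorem, $r_\nu=V(\phi r_\nu)+W\nu$. By Lemma \ref{lem:occ}, the non-negative function
\[
\rho+r(x;\cdot)+\big(r(a;\cdot)-r_\nu\big)
\]
solves $(\mathrm V_{d,a})$ for every $d<a$. It therefore equals $r(a;\cdot)$, which proves \eqref{key}.

Let $U^1,U^2$ be solutions from $x$ with the same $X$ and the same filtration. For $m>|x|$, let $\tau$ be the minimum of their times $T_m$. On $[0,\tau]$ the difference $D=U^1-U^2$ is absolutely continuous, and $(D^+)'=\ind_{\{D>0\}}D'$ a.e. Hence $U^1\vee U^2=U^2+D^+$ and $U^1\wedge U^2=U^1-D^+$ are integrable local solutions up to $\tau$. By \eqref{key} and monotonicity in $b$, their occupation densities satisfy $\rho^\wedge\le\rho^\vee$. Both have mass $\e\int_0^\tau e^{-qt}dt$, so they are equal. Therefore
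\[
\e\int_0^\tau e^{-qt}|U^1(t)-U^2(t)|\,dt=\int y\,\big(\rho^\vee(y)-\rho^\wedge(y)\big)\,dy=0 .
\]
Letting $m\to\infty$ gives pathwise uniqueness.

\emph{(ii) implies (i) and strong existence.} We use the general Yamada--Watanabe theorem \cite[Theorem 1.5]{Kur}: weak existence and pathwise uniqueness together imply strong existence and uniqueness in law. The unknown is the sequence of stopped paths $(U(\cdot\wedge\zeta_m))_m$. Compatibility in the sense of \cite{Kur} means here that $X$ is a L\'evy process for the joint filtration.

\emph{(i) implies (iii).} Let $T=\inf\{t:U(t)>a\}$. Since $\phi$ is passable, $\p_a(T<\infty)>0$. Given $T<\infty$, the process $U(T+\cdot)$ is a solution from $a$ that enters $(a,\infty)$ at once. Uniqueness in law gives $\p_a(T=0)=1$. Shifting at $\kappa^{a,+}$ in the same way, we get $T=\kappa^{a,+}$ $\p_x$-a.s.\ for $x<a$.

Let $r$ solve $(\mathrm V_{d,a})$ and fix $x\in(d,a)$. The map $y\mapsto\kappa^{y,-}$ is monotone, so it is $\p_x$-a.s.\ continuous at a.e.\ fixed level. Choose such a level $d'\in(d,x)$, independently of $r$. Apply Proposition \ref{prop:constr} on $(d',a)$, and continue $(U,\tau)$ to a solution by Lemma \ref{lem:cont}. This solution has law $\p_x$.

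We check that $\tau=\kappa^{a,+}\wedge\kappa^{d',-}$ a.s. The inequality $\le$ follows from (a) and $T=\kappa^{a,+}$. For the reverse, let $\tau<\infty$. If $U(\tau-)\wedge U(\tau)\le d'$, then $\kappa^{y,-}\le\tau$ for all $y>d'$, and so $\kappa^{d',-}\le\tau$. Otherwise (a) gives $T':=\lim_{y\uparrow a}\kappa^{y,+}\le\tau$. Quasi-left-continuity of $X$ yields $U(T')=a$, and so $\kappa^{a,+}\le\tau$.

By (b), the law $\p_x$ thus determines $r$ on $(x,a)$ up to a positive factor. Two proportional solutions of an inhomogeneous linear equation coincide. Letting $x\downarrow d$ proves (iii). \qed

\subsection{Proof of Theorem \ref{th:fluct}}

Positivity is Lemma \ref{lem:kato}(i). Let $\tau=\kappa^{a,+}\wedge\kappa^{d,-}$. By \eqref{key}, the occupation density up to $\tau\wedge T_m$ is at most $r(a;\cdot)\ind_{(d,a)}$. Letting $m\to\infty$ shows that $(U,\tau)$ is itself integrable.

Write $p_d$ for the left-hand side of \eqref{up}. Then $\nu=p_d\delta_a+\nu'$, with $\nu'$ carried by $(-\infty,d]$. Since $\rho=0$ below $d$, formula \eqref{key} gives
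\begin{equation}\label{sandwich}
p_d\,r(a;\cdot)-r(x;\cdot)=\rho\ge0\ \text{ on }(d,a),\qquad p_d\,r(a;\cdot)-r(x;\cdot)\le0\ \text{ on }(-\infty,d).
\end{equation}
The event in \eqref{up} is $\{\kappa^{a,+}<\infty,\ \inf_{t\le\kappa^{a,+}}U(t)\ge d\}$. Hence $d\mapsto p_d$ is non-increasing and left-continuous. Using \eqref{sandwich} for all rational $d\le x$, we find that $r(x;y)/r(a;y)=p_y$ for a.e.\ $y<x$. This provides the stated version of the quotient, and proves \eqref{up} and \eqref{res}. Finally,
\[
\e_x[e^{-q\tau};\tau<\infty]=1-q\int_d^a\rho(y)\,dy=z^{(q)}(x;d)-p_d\,z^{(q)}(a;d)+p_d .
\]
Subtracting $p_d$ gives \eqref{down}. \qed

\section{Proofs for Section \ref{sec:explicit}}\label{appB}

Take $q=0$ in the unbounded variation case and $q=1$ in case (B). Put $Kg(y)=\int_y^ak(z-y)g(z)\,dz$. In the unbounded variation case $V=K$, and we set $\omega=W$. In case (B) we have $(\psi(s)-1)/s=c-\int_0^\infty e^{-sz}k(z)\,dz$, so that $V^{-1}=cI-K$. There we set $\omega=c^{-1}\ind_{(0,\infty)}$. In both (U) and (B), the substitution $w=\Xi_\phi r$ turns $(\mathrm V_{d,a})$ into the equivalent problem
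\begin{equation}\label{positive}
w=\omega(a-\cdot)+K(vw),\qquad w\ge0,\qquad vw\in L^1(d,a).
\end{equation}

\subsection{Two lemmas for sufficiency}

\begin{lemma}\label{lem:kernel}
Assume {\rm(U)}, or {\rm(B)} with \eqref{reg}, and let $\ell>0$. There are finite measures $\pi_n$ on $(0,\ell]$, converging weakly to $\delta_0$ on $[0,\ell]$, and a constant $C$, such that for all $n$, a.e.\ $t\in(0,\ell)$ and all $u\in(0,t)$,
\[
k(t-u)\,\pi_n((u,t])\le C\,k(t).
\]
\end{lemma}

\begin{proof}
In case (U) take $\pi_n(ds)=nW_n'(s)\,ds$, where $W_n$ is $W_\lambda$ with $\lambda=n$. By \eqref{resid}, $\pi_n\to\delta_0$ and $\int_0^tk(t-s)\,\pi_n(ds)\le k(t)$ for a.e.\ $t$. Put $C_0=2e^{\Phi(0)\ell}$. Adding a positive drift does not increase $\Phi(0)$. So (W2) and (W3) give, for every $\lambda\ge0$,
\[
W_\lambda'(s')\le W_\lambda'(s)\,\frac{W_\lambda(2s)}{W_\lambda(s)}\le C_0W_\lambda'(s)\qquad(0<s\le\ell,\ s\le s'\le2s).
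\]
Let $J=(u,(u+t)/2)$. The substitution $s'=2s-u$ yields $\pi_n((u,t])\le2C_0\pi_n(J)$. Also $k(t-u)\le C_0k(t-s)$ for $s\in J$. Hence
\[
k(t-u)\,\pi_n((u,t])\le2C_0^2\int_Jk(t-s)\,\pi_n(ds)\le2C_0^2\,k(t).
\]

In case (B), condition \eqref{reg} and the bounds $k\ge1$, $sk(s)\le\int_0^\ell k$ give $sk(s)\le C_1tk(t)$ for $0<s\le t\le\ell$. Let $\pi_n$ be uniform on $(0,\delta)$, where $\delta=\ell/n$. Only $u<\delta$ matters, and then $t\le2\max(t-u,\delta)$. Hence
\[
k(t-u)\,\pi_n((u,t])\le\frac{(t-u)k(t-u)}{\max(t-u,\delta)}\le2C_1k(t).\qedhere
\]
\end{proof}

The next lemma is where finiteness at every point is used. The function $G_d$ need not be bounded.

\begin{lemma}\label{lem:chain}
Assume {\rm(U)}, or {\rm(B)} with \eqref{reg}, and suppose that $G=G_d$ is finite on $(d,a]$. If $g\ge0$, $vg\in L^1(d,a)$ and $g\le K(vg)$, then $g=0$ a.e.
\end{lemma}

\begin{proof}
Put $f=vg$ and $h=Kf$. It suffices to show that $f=0$, so suppose that $\|f\|=1$. We have $0<h<\infty$ a.e.\ on $\{f>0\}$. Let $Y_0<Y_1<\cdots$ be the Markov chain with initial density $f$ and transition density
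\[
k(z-y)f(z)/h(y),\qquad y<z<a.
\]
Let $Y_\infty\in(d,a]$ be its limit, and let $Q(z,db)$ be the law of the limit when the chain starts from $z$. Since $f/h\le v$, the density of $(Y_0,\dots,Y_j)$ is at most
\[
v(y_0)k(y_1-y_0)\cdots v(y_{j-1})k(y_j-y_{j-1})\,f(y_j).
\]

Fix $M$ and let $B=\{b:G(b)\le M\}$. For $\varepsilon>0$, decompose according to the first index $j$ with $Y_j>Y_\infty-\varepsilon$. Apply the Markov property at the fixed time $j$, use the density bound, and sum over $j$. The variables before $y_{j-1}=y$ sum to $G(y)$, and we obtain
\begin{multline*}
\p(Y_\infty\in B)\le\int_d^af(z)\,dz\int_BQ(z,db)\\
\times\Big(\ind_{\{b-z<\varepsilon\}}+\int_d^z\ind_{\{b-z<\varepsilon\le b-y\}}k(z-y)v(y)G(y)\,dy\Big).
\end{multline*}
Integrate in $\varepsilon$ against $\pi_n$ from Lemma \ref{lem:kernel}, with $\ell=a-d$. This gives
\[
\pi_n((0,\ell])\,\p(Y_\infty\in B)\le\e\big[J_n(Y_0,Y_\infty);\,Y_\infty\in B\big],
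\]
where, for $z<b$,
\[
J_n(z,b)=\pi_n((b-z,\ell])+\int_d^z\pi_n((b-z,b-y])\,k(z-y)v(y)G(y)\,dy .
\]
By \eqref{gauge}, $J_n(z,b)\le\pi_n((b-z,\ell])\,G(z)$, which tends to zero. By Lemma \ref{lem:kernel} with $u=b-z$ and $t=b-y$, we also have $J_n(z,b)\le\pi_n((0,\ell])+C\,G(b)$. This is uniformly bounded for $b\in B$. Dominated convergence gives $\p(Y_\infty\in B)=0$. As $M$ is arbitrary, $G(Y_\infty)=\infty$ a.s., a contradiction.
\end{proof}

\subsection{A lemma for necessity}

\begin{lemma}\label{lem:nec}
Let $\phi$ be admissible and $d<b$. If $X$ has unbounded variation, assume only that $v=\phi$ is non-negative on $(d,b)$. Then $G_d(b)<\infty$.
\end{lemma}

\begin{proof}
We work on $(d,b)$, where \eqref{positive} applies with $a=b$. Write $w=w^{(q)}(b;\cdot)$. For small $\delta>0$ put $h_\delta=w-w^{(q)}(b-\delta;\cdot)\ge0$. Define $f_\delta=vh_\delta$ in case (B), and $f_\delta=vh_\delta+\ind_{(b-\delta,b)}$ otherwise. Then $0<\|f_\delta\|<\infty$, and \eqref{positive} gives
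\begin{equation}\label{hdelta}
h_\delta=Kf_\delta\quad\text{on }(d,b-\delta).
\end{equation}

By Theorem \ref{th:fluct}, $h_\delta/\|f_\delta\|=\xi_\delta w$ with $\xi_\delta\ge0$ non-decreasing. For $y<y'<b-\delta$, equation \eqref{hdelta} gives $\xi_\delta(y)\int_y^{y'}w\le\int_0^{b-d}k$. So, as $\delta\to0$, the functions $\xi_\delta$ are uniformly bounded on $(d,y]$ for each $y<b$. By Helly's theorem, $\xi_\delta\to\xi$ pointwise along a sequence $\delta\to0$. Put $h=\xi w$.

By dominated convergence, the probability densities $f_\delta/\|f_\delta\|$ converge to $vh$ in $L^1(d,y)$ for each $y<b$. The corresponding measures thus converge weakly to $vh\,dy+\theta\delta_b$, where $\theta=1-\|vh\|\ge0$. The convolution of $k$ with a continuous function of compact support is continuous. Testing \eqref{hdelta} against such functions gives
\[
h=K(vh)+\theta\,k(b-\cdot)\quad\text{a.e. on }(d,b).
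\]
Iterating this identity and integrating against $v$, we get $1\ge\|vh\|\ge\theta\,(G_d(b)-1)$. If $G_d(b)=\infty$, then $\theta=0$ and $\|vh\|=1$. But then $w+h$ is a second solution of \eqref{positive}, which contradicts admissibility.
\end{proof}

\subsection{Proof of Theorem \ref{th:series}}

The series $w_0=\sum_{n\ge0}(Kv)^n\omega(a-\cdot)$ satisfies the equation in \eqref{positive}, with values in $[0,\infty]$, and lies below every solution. By Tonelli's theorem,
\[
\int_d^avw_0\,dy=\int_d^av(y)G_d(y)\,\omega(a-y)\,dy .
\]
Hence $\phi$ is passable if and only if $vG_d\in L^1(d,a)$ for all $d<a$. If this holds, then $G_d$ is locally integrable by \eqref{gauge}, and so finite a.e. If $\int_d^avG_d=\infty$, then $G_d=\infty$ on $(a,\infty)$, since $k$ is bounded away from zero on compact subsets of $(0,\infty)$. This proves (i).

Necessity in (ii) and (iii) is Lemma \ref{lem:nec}. For sufficiency, $\phi$ is passable by (i). If $w$ solves \eqref{positive}, then $g=w-w_0\ge0$ satisfies $g=K(vg)$. So $g=0$ by Lemma \ref{lem:chain}. \qed

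\subsection{Proof of Theorem \ref{th:signed}}

Let $v=\phi^+$. The difference $h$ of two solutions of $(\mathrm V_{d,a})$ satisfies $|h|\le V(\phi|h|)\le K(v|h|)$, by Lemma \ref{lem:kato}(ii). So $h=0$ by Lemma \ref{lem:chain}.

We construct a solution by a Feynman--Kac formula. Fix $\theta>\Phi(0)$. The function $\psi(s)/s$ is positive at $\theta$, and its derivative $\sigma^2/2+\int_0^\infty ze^{-sz}\overline\Pi(z)\,dz$ is completely monotone. Hence $s\mapsto\psi(s+\theta)/(s+\theta)$ is the Laplace exponent of a killed subordinator $H$. Its potential measure is $e^{-\theta z}W'(z)\,dz$. With all integrands equal to zero after the killing time,
\[
Vg(y)=\e\int_0^\infty e^{\theta H(t)}g(y+H(t))\,dt .
\]

Both $\phi^+$ and $\phi^-$ are locally integrable, so $V(|\phi|\ind_{(-\infty,a)})(y)<\infty$ for a.e.\ $y$. For such $y$, the integral $A(t)=\int_0^t\phi(y+H(s))\,ds$ a.s.\ converges absolutely as long as $y+H(t)<a$. Define
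\[
r(y)=\e\int_0^\infty e^{\theta H(t)+A(t)}\ind_{\{y+H(t)<a\}}\,dt .
\]
Replacing $\phi$ by $\phi^+$ and expanding the exponential shows that $r\le w_0$, where $w_0$ is the series of the preceding proof. Thus $r$ and $\phi^+r$ are integrable on $(d,a)$ for every $d$.

Now use the identity $e^{A(t)}=1+\int_0^t\phi(y+H(s))e^{A(t)-A(s)}\,ds$, with the term containing $\phi^-$ moved to the left. The Markov property and Tonelli's theorem give
\[
r+V(\phi^-r)=W(a-\cdot)+V(\phi^+r)\quad\text{a.e. on }(-\infty,a).
\]
The right-hand side is integrable on $(d-1,a)$. Hence
\[
W(1)\int_d^a\phi^-r\,dy\le\int_{d-1}^aV(\phi^-r)\,dy<\infty .
\]
So $r\in\Lc(d,a)$, and $r$ solves $(\mathrm V_{d,a})$. \qed

\begin{thebibliography}{99}

\bibitem{BDMZ} J. Berestycki, L. D\"oring, L. Mytnik and L. Zambotti, \emph{Hitting properties and non-uniqueness for SDE driven by stable processes}, arXiv:1111.4388.

\bibitem{BRT} P. J. Brockwell, S. I. Resnick and R. L. Tweedie, \emph{Storage processes with general release rule and additive inputs}, Adv. in Appl. Probab. \textbf{14} (1982), 392--433.

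\bibitem{BG} O. Butkovsky and S. Gallay, \emph{Weak existence for SDEs with singular drifts and fractional Brownian or L\'evy noise beyond the subcritical regime}, arXiv:2311.12013.

\bibitem{CE} A. S. Cherny and H.-J. Engelbert, \emph{Singular Stochastic Differential Equations}, Lecture Notes in Math. 1858, Springer, 2005.

\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{CPRY} I. Czarna, J.-L. P\'erez, T. Rolski and K. Yamazaki, \emph{Fluctuation theory for level-dependent L\'evy risk processes}, Stochastic Process. Appl. \textbf{129} (2019), 5406--5449; arXiv:1712.00050.

\bibitem{Fig} A. Figalli, \emph{Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients}, J. Funct. Anal. \textbf{254} (2008), 109--153.

\bibitem{HR} J. M. Harrison and S. I. Resnick, \emph{The stationary distribution and first exit probabilities of a storage process with general release rule}, Math. Oper. Res. \textbf{1} (1976), 347--358.

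\bibitem{KY} D. Kinzebulatov and C. Yue, \emph{Non-local SDEs, critical drifts and local blow-ups}, arXiv:2606.02786.

\bibitem{Kur} T. G. Kurtz, \emph{Weak and strong solutions of general stochastic models}, Electron. Commun. Probab. \textbf{19} (2014), no. 58.

\bibitem{KKR} A. Kuznetsov, A. E. Kyprianou and V. Rivero, \emph{The theory of scale functions for spectrally negative L\'evy processes}, in L\'evy Matters II, Lecture Notes in Math. 2061, Springer, 2012, 97--186.

\bibitem{Kyp} A. E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.

\bibitem{KL} A. E. Kyprianou and R. L. Loeffen, \emph{Refracted L\'evy processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{46} (2010), 24--44.

\bibitem{MW} L. Mytnik and J. Weinberger, \emph{Strong existence and uniqueness for singular SDEs driven by stable processes}, arXiv:2404.13729.

\bibitem{PSP} Z. Palmowski, M. \c{S}im\c{s}ek and A. D. Papaioannou, \emph{Fluctuations of Omega-killed level-dependent spectrally negative L\'evy processes}, arXiv:2307.16721.

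\bibitem{Pil} A. Pilipenko, \emph{On existence and properties of strong solutions of one-dimensional stochastic equations with an additive noise}, arXiv:1306.0212.

\bibitem{RXZ} M. R\"ockner, L. Xie and X. Zhang, \emph{Superposition principle for non-local Fokker--Planck operators}, arXiv:1910.11022.

\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, \emph{Perturbation of drift-type for L\'evy processes}, J. Math. Kyoto Univ. \textbf{14} (1974), 73--92.

\end{thebibliography}

\end{document}
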